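# Phase jumps and parity conservation of Aharonov-Bohm oscillations in a ring with a chaotic quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often the Aharonov-Bohm oscillations of a two-terminal ring change parity when one arm contains a weakly coupled chaotic dot with charging energy $U$ and level spacing $\Delta$. At zero temperature the number of abrupt phase jumps per added electron is unbounded. Its mean is $\ln(U/\Delta)/(\pi\sqrt3)+O(1)$, its fluctuations are Gaussian, and the probability that it stays below any fixed value decays as a power of $\Delta/U$. The parity is nevertheless conserved over many cycles, without any tuning of capacitances. Consecutive valley centers are out of phase with asymptotic probability $(2/\pi)^{3/2}(\Delta/U)^{1/2}$. For $\Delta\ll T\ll U$, consecutive peaks are out of phase with asymptotic probability $\Delta/(\sqrt5\,\pi T)$.

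---

In the experiment of Yacoby et al. [1], the Aharonov-Bohm (AB) oscillations of a ring containing a quantum dot reversed sign abruptly at each conductance peak, yet repeated from one peak to the next. Levy Yeyati and Büttiker [2] showed that microreversibility restricts the AB phase to $0$ or $\pi$, and they linked this *parity* to the total charge through the Friedel sum rule. Two quantitative questions remain. How many jumps accompany the addition of one electron, and for how many cycles is the parity conserved? We answer both for a chaotic dot in the Coulomb blockade regime.

Take the number of jumps first. The Friedel argument gives one jump per electron. Lee [3] and Taniguchi and Büttiker [4] showed that transmission zeros produce further jumps, known as lapses. The sign rule of Ref. [5] fixes the number $Z$ of lapses in a valley only modulo two, and the statistical theories of Ref. [6] rest on this rule. Baltin and Gefen [7] included the charging energy and identified up to three lapses per valley, one near each resonance and one in between. To our knowledge the statistics of $Z$ itself have not been determined. We prove that at $T=0$, as $U/\Delta\to\infty$,

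$$\langle Z\rangle=\frac{1}{\pi\sqrt3}\ln\frac U\Delta+O(1),\tag{1}$$

$$\frac{Z-\langle Z\rangle}{\sqrt{\ln (U/\Delta)}}\ \longrightarrow\ \text{a centered Gaussian of universal positive variance},\tag{2}$$

$$\Pr(Z\le m)=(\Delta/U)^{\nu+o(1)}\quad\text{for every fixed }m\ge0,\qquad \frac{\sqrt3}{8}\le\nu\le\frac38 .\tag{3}$$

The exponent $\nu$ is universal and does not depend on $m$. The resonance contributes one more jump per cycle.

The second question concerns the probability $p$ that the parity differs at corresponding points of consecutive cycles. In Ref. [2], long in-phase sequences require an extra charge $\alpha e$ per cycle in the ring, with $\alpha$ close to $\pm1$. Later mechanisms use wave function correlations [6] or levels broader than their spacing [8]. Baltin and Gefen [7] found that the charging energy alone correlates neighboring valleys, and they estimated the exceptions to be rare in the parameter $\Delta/U$. We show that the exact law is a square root. At $T=0$, a fraction $\xi\in(0,1)$ of the way across the valley,

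$$p_{\rm valley}=[1+o(1)]\sqrt{\frac{2\Delta}{\pi^3\,\xi(1-\xi)\,U}}\qquad(U/\Delta\to\infty).\tag{4}$$

At the peaks a single level dominates when $T=0$, and then $p=1/2$. Oreg and Gefen [9] observed that temperature lets one level take part in consecutive resonances. Taking $U/T\to\infty$ and then $T/\Delta\to\infty$, we find at the peak centers

$$p_{\rm peak}=[1+o(1)]\,\frac{\Delta}{\sqrt5\,\pi T}.\tag{5}$$

Both laws hold with $\alpha=0$, where the argument of Ref. [2] predicts alternation.

To derive these results we describe the dot by the spinless constant-interaction Hamiltonian

$$H_D=\sum_{n=-\infty}^{\infty}(\epsilon_n-V)\hat n_n+\tfrac12U\hat N(\hat N-1).$$

Here $V$ is the gate potential, and $\hat N$ is counted from the state with the levels $n\le0$ filled. Level $n$ couples to the two contacts with amplitudes proportional to $a_n$ and $b_n$. We take these to be independent standard real Gaussians, as is appropriate for a time-reversal invariant chaotic dot with well separated contacts and a Thouless energy large compared with $U$ [10]. All probabilities refer to these amplitudes.

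We set $\Delta=k_B=1$. The spectrum is any fixed, strictly increasing sequence with $\epsilon_0=0$ and

$$|\epsilon_n-n|\le C(1+|n|)^{2/3}.\tag{6}$$

This includes equally spaced levels. It also includes almost every Poisson sequence, by the law of the iterated logarithm, and almost every bulk GOE sequence, by the logarithmic number variance and the Borel-Cantelli lemma. Constants denoted by $C$ may depend on the spectrum but not on $U$ or $T$.

To first order in the level widths and in the amplitude of the reference arm, the conductance is

$$G(\Phi)=G_0+cA\cos(2\pi\Phi/\Phi_0),\qquad A=\sum_n a_nb_nw_n,\tag{7}$$

$$w_n=\sum_N\big\{P_N[1-f_N(n)]+P_{N+1}f_{N+1}(n)\big\}\,D(V-NU-\epsilon_n).\tag{8}$$

The prefactor $c$ is constant, $P_N$ is the equilibrium probability of charge $N$, and $f_N(n)$ is the canonical occupation of level $n$. With $f$ the Fermi function, $D(E)=\mathrm{P}\!\int d\omega\,[-f'(\omega)]/(\omega+E)$.

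Thus $w_n$ is the thermally averaged real part of the Green function of level $n$. König and Gefen [11] derived Eq. (7) for a single level in a closed ring, and Refs. [7,9] use its many-level form. Bias-induced changes of the populations do not alter it. At this order the tunneling rates depend on flux only through $\sin(2\pi\Phi/\Phi_0)$, and odd terms drop out of $G$ by microreversibility. Equations (1)–(5) are statements about the sign of $A$.

We begin with the valley $N=0$ at $T=0$, where $D(E)=1/E$. With $x=V+U$ and $u=U+\epsilon_1$,

$$A(x)=\sum_n\frac{a_nb_n}{x-y_n},\qquad 0<x<u,\tag{9}$$

where $y_n=\epsilon_n$ for $n\le0$ and $y_n=\epsilon_n+U$ for $n\ge1$. The poles lie in $\Omega=(-\infty,0]\cup[u,\infty)$. The zeros in the valley are almost surely simple, so $Z$ is their number. Define

$$\lambda=\ln\frac{x}{u-x},\qquad \bar x=\frac{dx}{d\lambda}=\frac{x(u-x)}u,\qquad \psi(\lambda,y)=\frac{\bar x^{1/2}}{x-y},\qquad L=\ln u,$$

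and let $Y(\lambda)=\bar x^{1/2}A=\sum_na_nb_n\psi(\lambda,y_n)$.

For fixed $y\in\Omega$ we have $u^{1/2}/\psi=(u-y)e^{\lambda/2}-ye^{-\lambda/2}$. This is a multiple of $\cosh[(\lambda-\sigma)/2]$, with $\sigma=\ln|y/(u-y)|$. Hence

$$v\equiv-\partial_\lambda\ln|\psi|=\tfrac12\tanh\frac{\lambda-\sigma}2,\qquad \frac{\partial v}{\partial y}=\psi^2.\tag{10}$$

As $y$ runs through $\Omega$, $v$ covers $[-\frac12,\frac12]$ once. We also note that $|x-y|\ge\bar x+d$, where $d$ is the distance of $y$ from the valley, and that $\bar x\ge e^{L-|\lambda|}/4$.

For fixed $b_n$ the function $Y$ is Gaussian. The Kac-Rice formula [12] gives its density of zeros per unit $\lambda$ as

$$\rho=\frac1\pi\left[\frac{M_2}{M_0}-\frac{M_1^2}{M_0^2}\right]^{1/2},\qquad M_j=\sum_nb_n^2\,\psi^2v^j\big|_{y=y_n}.\tag{11}$$

So $\pi\rho$ is a weighted standard deviation of $v$, and $\rho\le1/(2\pi)$ always.

Consider first $|\lambda|\le L$, where $\bar x\ge1/4$. By Eq. (6), the number of poles within distance $d$ on either side is $d+O((1+d)^{2/3})$. For $j\le2$ the $y$ derivative of $\psi^2v^j$ is at most $C\bar x/(\bar x+d)^3$ in modulus. Integration by parts and Eq. (10) then give

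$$\langle M_j\rangle=\int_{-1/2}^{1/2}v^j\,dv+O(\bar x^{-1/3}).\tag{12}$$

Since $\psi^2\le1/\bar x$, the variance of $M_j$ is at most $2\sum_n\psi^4\le C/\bar x$. The density (11) is bounded, and it is Lipschitz near $(M_0,M_1,M_2)=(1,0,\frac1{12})$. Therefore

$$\langle\rho\rangle=\frac1{2\pi\sqrt3}+O(\bar x^{-1/3}).\tag{13}$$

The error has a bounded integral over $|\lambda|\le L$.

For $\lambda<-L$ we have $x<e^{\lambda+L}<1$. The variance $(\pi\rho)^2$ is at most the fraction of $M_0$ that comes from the levels $n\ne0$. This fraction is at most $x^2B^2/b_0^2$, where $B^2=\sum_{n\ne0}b_n^2/(x-y_n)^2$ has bounded mean and is independent of $b_0$. Since also $\rho<1$, we get $\rho\le(xB/|b_0|)^{1/2}$, and so $\langle\rho\rangle\le Ce^{(\lambda+L)/2}$. This region, and likewise $\lambda>L$, contains $O(1)$ zeros on average. Integrating Eq. (13) proves Eq. (1).

The fluctuations of $Z$ follow from a comparison with a stationary process, a strategy used for random polynomials by Dembo, Poonen, Shao and Zeitouni [13]. Let $W$ be white noise on $\Omega$, independent of the $b_n$, and set

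$$Y_\infty(\lambda)=\int_\Omega\psi(\lambda,y)\,W(dy).\tag{14}$$

We have $\int_\Omega dy/[(x-y)(x'-y)]=(\lambda-\lambda')/(x-x')$, a logarithmic covariance of the kind familiar from elastic cotunneling [7,14]. Moreover $x-x'=2(\bar x\bar x')^{1/2}\sinh[(\lambda-\lambda')/2]$. Thus $Y_\infty$ is exactly stationary across the whole valley:

$$r(\tau)=\langle Y_\infty(\lambda+\tau)Y_\infty(\lambda)\rangle=\frac{\tau/2}{\sinh(\tau/2)}.\tag{15}$$

We now build $Y$ from the same noise. Tile $\Omega$ with intervals $J_n$ of length $b_n^2$, placing $J_0,J_{-1},\dots$ leftward from $0$ and $J_1,J_2,\dots$ rightward from $u$. The variables $a_n=W(J_n)/b_n$ have the required joint law. With this choice, $Y$ is the integral (14) with $y$ replaced in $\psi$ by $\hat y=y_n$ for $y\in J_n$.

Let $\hat d$ be the distance of $\hat y$ from the valley. Then $|\hat y-y|\le K(1+\hat d)^{2/3}$, where $K$ depends on the $b_n$ and has finite moments of all orders. This follows from Eq. (6) and from the fact that $i^{-2/3}\sum_{n=1}^i(b_n^2-1)$ has $q$th moment $O(i^{-q/6})$, which is summable for $q>6$.

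The difference $R=Y-Y_\infty$ has the kernel

$$\psi(\lambda,\hat y)-\psi(\lambda,y)=\frac{\hat y-y}{x-\hat y}\,\psi(\lambda,y).$$

For $|\lambda|\le L$ its modulus is at most $CK\bar x^{-1/3}|\psi(\lambda,y)|$. By Eq. (10), its first two $\lambda$ derivatives obey the same bound. Since $\int_\Omega\psi^2dy=1$, the variances of $R$, $R'$ and $R''$ at fixed $b_n$ are at most $CK^2\bar x^{-2/3}$. On a unit interval, the maximum of a function is bounded by the integrals of its modulus and that of its derivative. Hence on every unit interval in $[-L,L]$, for every $q\ge1$,

$$\big\langle\max(|R|+|R'|)^q\big\rangle\le C_q\,\bar x^{-q/3}.\tag{16}$$

To prove Eq. (2), cover $|\lambda|\le L-L^{1/4}$ by unit intervals and assign to the interval at $\lambda$ the threshold $\eta=e^{-(L-|\lambda|)/6}$. We exclude three events.

- The quantity $|R|+|R'|$ reaches $\eta$ on one of the intervals. By Eq. (16), this has probability $O(\eta^2)$ for that interval.
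- Both $|Y_\infty|$ and $|Y_\infty'|$ are at most $\eta$ at some point of one of the intervals. This has probability $O(\eta^{1/2})$. Indeed, by Markov's inequality $|Y_\infty'|$ and $|Y_\infty''|$ stay below $\eta^{-1/2}$ except with that probability. The event then forces $|Y_\infty|,|Y_\infty'|\le2\eta$ at one of $O(\eta^{-3/2})$ grid points, which has probability $O(\eta^2)$ at each.
- At one of the two end points of the range, $|Y_\infty|\le\eta$. This has probability $O(\eta)$.

These probabilities sum to $o(1)$. Otherwise, for $0\le t\le1$, the function $Y_\infty+tR$ has no multiple zero in the range and does not vanish at its ends. Its number of zeros is then independent of $t$. The remaining zeros of $Y$, and those of $Y_\infty$ in $[-L,L]$, have mean number $O(L^{1/4})$.

Thus $Z$ differs from the number of zeros of $Y_\infty$ in $[-L,L]$ by $o(\sqrt L)$ in probability. For a stationary Gaussian process with smooth covariance and square-integrable $r$ and $r''$, the number of zeros in a long interval is asymptotically Gaussian, with variance a positive multiple of the length [15]. This proves Eq. (2).

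For Eq. (3) we use Slepian's inequality [16]: at fixed variances, increasing the covariances of a centered Gaussian process increases its probability of staying positive. If all covariances are nonnegative, the probability of positivity on a union of sets is therefore at least the product of the separate probabilities. By superadditivity, $Y_\infty$ stays positive over a length $\ell$ with probability $e^{-\theta\ell+o(\ell)}$ for some $\theta$.

The corresponding exponent for the covariance $1/\cosh(\tau/2)$ is $3/16$ [17]. We have

$$\frac1{\cosh(\tau/2)}\le r(\tau)\le\frac1{\cosh[\tau/(2\sqrt3)]}.$$

The first inequality is $\tanh z\le z$ for $z\ge0$, and the second follows termwise from $3^k\ge2k+1$. Hence $\sqrt3/16\le\theta\le3/16$. We shall show that $\nu=2\theta$.

From now on let $\eta=1/L$. For each fixed real $j$, uniformly over intervals $I'\subset[-L,L]$,

$$\Pr(Y_\infty>j\eta\ \text{on }I')=e^{-\theta|I'|}u^{o(1)}.\tag{17}$$

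To see this, put $\zeta=C\eta\int_{-L}^LY_\infty d\lambda$, whose variance is $O(1/L)$. Weighting by $\exp(\zeta-\langle\zeta^2\rangle/2)$ shifts $Y_\infty$ by a function $g$. For $C$ large enough, $g\ge|j|\eta$ on $[-L,L]$. For any event $E$, Hölder's inequality gives

$$\Pr(Y_\infty+g\in E)\le\Pr(Y_\infty\in E)^{1-1/q}\,e^{(q-1)\langle\zeta^2\rangle/2}.$$

Apply this to the events of staying above $0$ and above $|j|\eta$ on $I'$. Since $q$ is arbitrary, Eq. (17) follows from its case $j=0$.

Fix a small $\beta>0$, and let $I$ be the interval $|\lambda|\le(1-\beta)L$. On it $\bar x\ge u^\beta/4$. By Eq. (16), the probability that $|R|$ reaches $\eta$ on $I$ is *negligible*, meaning smaller than every power of $1/u$.

For the upper bound, suppose $Z\le m$. Remove around each zero in $I$ an interval with integer end points and length between $2\sqrt L$ and $2\sqrt L+2$. At most $m+1$ pieces $I_i$ remain, of total length $|I|-O(\sqrt L)$, and $Y$ has constant sign on each. The number of choices of pieces and signs is polynomial in $L$.

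For a given choice, let $Y_i$ be the part of the integral (14) for which $\sigma$ lies within $\sqrt L$ of $I_i$. The $Y_i$ are independent. On $I_i$, Eq. (10) shows that the Gaussian process $Y_\infty-Y_i$ and its derivative have variance $O(e^{-\sqrt L})$. Its modulus therefore reaches $\eta$ with probability at most $CL\exp(-\eta^2e^{\sqrt L}/C)$, which is negligible.

Apart from negligible events, the chosen sign pattern requires $\pm Y_i>-2\eta$ on each $I_i$. These requirements are independent, and each implies $\pm Y_\infty>-3\eta$ on $I_i$. Equation (17) now gives

$$\Pr(Z\le m)\le u^{-2\theta(1-\beta)+o(1)}.\tag{18}$$

For the lower bound, fix the $b_n$. Each $\psi(\lambda,y_n)$ keeps its sign across the valley, so the covariance of $Y$ is positive. We may thus multiply the probabilities of positivity on separate pieces.

Because $\rho\le1/(2\pi)$, the probability that $Y>0$ on a unit interval is at least $[1-1/(2\pi)]/2>1/3$. This handles the two stretches $(1-\beta)L\le|\lambda|\le L$.

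On $0<x\le1$, the term $n=0$ of Eq. (9) is positive with probability $1/2$, independently of the rest. Every other term has a bounded logarithmic derivative in $x$. Their sum therefore has a bounded density of zeros, and the same subdivision shows that it is positive on this interval with probability at least $1/C$. The end $u-1\le x<u$ is treated alike.

All these bounds are uniform in the $b_n$. Averaging and using Eq. (17) with $j=1$,

$$\Pr(Z=0)\ge\frac{9^{-\beta L}}{C}\,\Pr(Y>0\text{ on }I)\ge u^{-2\theta(1-\beta)-\beta\ln9+o(1)}.\tag{19}$$

Letting $\beta\to0$ in Eqs. (18) and (19) proves Eq. (3).

We now turn to the conservation of parity. Let $w_n$ and $w_n'$ be the weights (8) at corresponding points of consecutive cycles. At fixed $b_n$, the two amplitudes have opposite signs with probability $\vartheta/\pi$, where $\vartheta$ is the angle between the vectors $bw=(b_nw_n)$ and $bw'$.

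Normalize so that $\|w\|=1$, and write $w'=w+\gamma e$ with $\|e\|=1$. We claim that if $\gamma$, $\max_n|w_n|$ and $\sum_nw_ne_n$ all tend to zero, then

$$p=\frac\gamma\pi\Big[\big\langle\|be\|\big\rangle+o(1)\Big].\tag{20}$$

The sums $\sum_nb_n^2w_n^2$ and $\sum_nb_n^2w_ne_n$ have variances at most $2\max_nw_n^2$, so they tend in probability to $1$ and $0$. Hence $\vartheta/\gamma-\|be\|\to0$ in probability.

To justify averaging, note that $\vartheta/\gamma\le\pi\|be\|/\|bw\|$ and $\langle\|be\|^4\rangle\le3$. Once $\max_nw_n^2\le1/6$, concavity of the logarithm gives

$$\langle\|bw\|^{-4}\rangle=\int_0^\infty t\prod_n(1+2tw_n^2)^{-1/2}dt\le\int_0^\infty\frac{t\,dt}{(1+t/3)^3}<\infty .$$

So $\vartheta/\gamma$ has a bounded second moment, and Eq. (20) follows.

For the valleys $N=0$ and $N=1$, measure $x=\xi U$ from the left peak of each. Before normalization $w_n=1/(x-y_n)$, and Eq. (12) gives $\|w\|^2=[1+o(1)]/\bar x$. In the next valley $w_n'=1/(x+\epsilon_1-y_n)$ for $n\ne1$, and these changes have norm $O(U^{-3/2})$. Level $1$, however, passes from empty to filled:

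$$w_1'-w_1=\frac1x+\frac1{u-x}=\frac1{\bar x}.$$

Therefore $\gamma=[1+o(1)]\bar x^{-1/2}$, and $e$ tends to the unit vector at $n=1$. The conditions for Eq. (20) hold, and $\langle\|be\|\rangle\to\sqrt{2/\pi}$. Since $\bar x=[1+o(1)]\xi(1-\xi)U$, this proves Eq. (4).

Finally, consider the peaks at finite temperature. Let $\mu_N$ be the difference between the canonical free energies of $N+1$ and $N$ electrons in the levels $\epsilon_n$. We evaluate $A$ at $V=NU+\mu_N+sT$ with $s$ fixed, so that $s=0$ is the peak center.

As $U\to\infty$, only the charges $N$ and $N+1$ survive, and $P_{N+1}\to P\equiv1/(1+e^{-s})$. The other terms of Eq. (8) have either exponentially small weights or denominators of order $U$, and they vanish in norm. There remains

$$w_n=\big\{(1-P)[1-f_N(n)]+Pf_{N+1}(n)\big\}\,D(\mu_N+sT-\epsilon_n).\tag{21}$$

We need the dependence of the canonical quantities on $N$ as $T\to\infty$. Occupy the levels independently with probabilities $f(\epsilon_n-\mu)$, choosing $\mu$ so that the mean of $\hat N$ vanishes. Let $Q(N)$ be the distribution of $\hat N$, and let $Q_n$ be that of $\hat N-\hat n_n$. Conditioning on $\hat N=N$ gives the exact relations

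$$\mu_N=\mu-T\ln\frac{Q(N+1)}{Q(N)},\qquad f_N(n)=f(\epsilon_n-\mu_{N,n}),\qquad \mu_{N,n}=\mu-T\ln\frac{Q_n(N)}{Q_n(N-1)}.$$

By Eq. (6), $\mu=O(T^{2/3})$ and $\hat N$ has variance $\Sigma^2=[1+o(1)]T$. Its characteristic function $\chi$ obeys $|\chi(k)|\le\exp(-2\Sigma^2k^2/\pi^2)$ for $|k|\le\pi$, and $\chi(k/\Sigma)\to e^{-k^2/2}$.

Apply Fourier inversion and dominated convergence at bounded $N$. They show that $Q=[1+o(1)](2\pi T)^{-1/2}$, that its first difference is $o(1/T)$, and that its second difference is $-[1+o(1)]Q/T$. Consequently

$$\mu_N=\mu+o(\sqrt T),\qquad \mu_{N+1}-\mu_N=1+o(1).\tag{22}$$

Removing one level changes the mean and variance by at most one. Hence $\mu_{N,n}$ satisfies Eq. (22) as well, uniformly in $n$.

Let $f_1$ and $D_1$ denote $f$ and $D$ at unit temperature. The $j$th derivative of $D_1(t)$ is $O((1+|t|)^{-1-j})$. Put $t_n=(\epsilon_n-\mu)/T$ and

$$h_s(t)=[1-P+(2P-1)f_1(t)]\,D_1(s-t).$$

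Inserting Eq. (22) into Eq. (21) for $N=0$ and $N=1$ gives, uniformly in $n$,

$$Tw_n=h_s(t_n)+\frac{o(1)}{1+|t_n|},\qquad T^2(w_n'-w_n)=-h_s'(t_n)+\frac{o(1)}{1+|t_n|}.$$

By Eq. (6), the sums over $n$ that determine $\gamma$ and $e$ become $T\int dt$. Because $\int h_sh_s'\,dt=0$, the conditions for Eq. (20) are met. In addition $\max_n|e_n|\to0$, so $\langle\|be\|\rangle\to1$. Restoring $\Delta$, we obtain at every position on the peak

$$p(s)=[1+o(1)]\frac{\Delta}{\pi T}\left(\frac{\int h_s'^2\,dt}{\int h_s^2\,dt}\right)^{1/2}.\tag{23}$$

At $s=0$ the function $h_s$ is a multiple of the Hilbert transform of $f_1'$. That transform preserves the $L^2$ norm and commutes with differentiation. The ratio in Eq. (23) is therefore $\int f_1''^2\big/\int f_1'^2=(1/30)/(1/6)=1/5$, which proves Eq. (5).

In summary, the charge added per cycle fixes neither the number of jumps nor the repetition of the parity. One added electron brings a number of jumps that grows logarithmically with $U/\Delta$. By Eq. (13), their density in gate potential is $U/[2\pi\sqrt3\,x(U-x)]$ at distances large compared with $\Delta$ from both peaks. The parity at a given point of the cycle nevertheless repeats.

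For equally spaced levels the sequence of parities is stationary, and the mean length of an in-phase run is $1/p$. Asymptotically this is $(\pi/2)^{3/2}\sqrt{U/\Delta}$ cycles at the valley centers, and $\sqrt5\,\pi T/\Delta\approx7T/\Delta$ cycles at thermally broadened peaks. For a chaotic dot these expressions take the place of the capacitance-dependent estimate of Ref. [2].

The results are asymptotic and assume narrow levels and a weak reference arm. We have not determined the constant term in Eq. (1), the exact value of $\nu$, or the number of jumps at finite temperature, and we do not claim to fit the data of Ref. [1]. For spin-degenerate levels, the amplitude in an even valley at $T=0$ is twice that of Eq. (9), so Eqs. (1)–(3) apply there unchanged.
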